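\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{hypo}{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\var}{\operatorname{var}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\zz}{{\mathbb Z}}

\begin{document}

\title{A finite-time proof of the continuity of\\
transport coefficients in simple maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keller, Howard and Klages showed that, in uniformly exponentially mixing
families of interval maps, the diffusion coefficient $D(\lambda)$ has a
modulus of continuity of order $|\delta\lambda|(\log|\delta\lambda|)^2$. We
give a shorter proof under the same hypotheses. It rests on one telescoping
sum, and it neither compares invariant densities nor perturbs a centred
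observable. Up to an exponentially small error, $D$ is a sum of $N$
finite-time correlations, each of which has Lipschitz constant $O(N)$. We
then verify the hypotheses for piecewise $C^2$ expanding maps and for
piecewise linear maps modulo $1$, without using spectral theory.
\end{abstract}

\section{Introduction}

A chaotic interval map, lifted to the real line, produces a deterministic
random walk. Klages and Dorfman \cite{KD} discovered that the diffusion
coefficient of such a walk can vary very irregularly with the slope, even
when the map is piecewise linear. Exact formulas for drift and diffusion
followed \cite{GK}. Box counting based on these formulas suggested graphs of
non-integer dimension \cite{KK}, whereas Koza \cite{Koza} argued for
dimension one with logarithmic corrections.

Keller, Howard and Klages \cite{KHK} settled the question in the following
framework. Take maps $T_\lambda$ of an interval, with invariant probability
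densities $h_\lambda$ and observables $\psi_\lambda$. The drift and the
diffusion coefficient are
\begin{equation}\label{eq:def}
\begin{split}
 J(\lambda)&:=\int\psi_\lambda h_\lambda\,dm,\\
 D(\lambda)&:=\lim_{k\to\infty}\frac1{2k}\int\Big(\sum_{n=0}^{k-1}
 \psi_\lambda\circ T_\lambda^n-kJ(\lambda)\Big)^2h_\lambda\,dm .
\end{split}
\end{equation}
Put $\ell_k(u):=u(1+|\log u|)^k$ and $\ell_k(0):=0$. Their main theorem says
that, under uniform mixing and regularity assumptions, $J$ and $D$ have
moduli of continuity of order $\ell_1$ and $\ell_2$, respectively.

The proof in \cite{KHK} first establishes the modulus $\ell_1$ for
$h_\lambda$. It then splits the increment of each term of the
Taylor--Green--Kubo series into four parts, one each for the density, the
transfer operator and the two centred observables. Bahsoun, Galatolo, Nisoli
and Niu \cite{BGNN} follow a similar scheme for Ulam approximations.
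L\'irio, Nisoli and Galatolo \cite{LNG} bound discretisation errors by means
of a Poisson equation instead of the series. They too propagate the error
from the density to the mean, from there to the centred source, and finally
to $D$. Continuity of $D$ in other settings is proved in \cite{BMR,CF}. To
check their hypotheses, the authors of \cite{KHK} invoke the spectral
stability theorem of Keller and Liverani \cite{KL} and, for piecewise linear
maps, a branch-by-branch computation built on \cite{K99}.

Our purpose is to show that these intermediate steps can be left out. The
density, the drift and the centred observable need not be Lipschitz in
$\lambda$ \cite{Baladi}, so we remove all three from the formula for $D$
\emph{before} varying the parameter. What remains is built from finite
products of operators applied to the constant function, and a single
estimate covers all of them. The tools are not new: telescoping, replacing
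$h_\lambda$ by an iterate of the constant density, and stopping at a
logarithmic time all occur in \cite[Lemma~1]{KHK}, and the $\ell_1$ bound
goes back to Keller \cite{K82}. Our observation is that, applied to the
uncentred series, these tools give the theorem on $D$ in one pass.

Section~\ref{sec:general} contains this proof. Section~\ref{sec:checking}
checks the hypotheses, with direct arguments in place of \cite{KL} and
\cite{K99}. Section~\ref{sec:transport} states the consequences for
parametrized families. Apart from Dini's theorem and textbook facts on
functions of bounded variation, everything we use is proved here. Numbered
statements of \cite{KHK} refer to its arXiv version.

\section{The general setting}\label{sec:general}

Let $I$ be a compact interval, scaled to have length one, and let $m$ be
Lebesgue measure on it. We write $|f|_p$ for the $L^p$ norm, and $\|f\|$ for
the essential variation on $\rz$ of $f$ extended by zero. The space $BV$
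consists of the $f$ with $\|f\|<\infty$. Recall that
\[
 |f|_1\le|f|_\infty\le\tfrac12\|f\|,\qquad \|fg\|\le\|f\|\,\|g\|,
\]
and that closed balls of $BV$ are compact in $L^1$ (Helly's theorem).

For $\lambda$ in a set $\Lambda$, let $T_\lambda:I\to I$ be nonsingular and
let $\psi_\lambda\in BV$. The Perron--Frobenius operator $P_\lambda$ is given
by $\int g\,P_\lambda f\,dm=\int f\cdot g\circ T_\lambda\,dm$ for
$g\in L^\infty$. It preserves integrals and does not increase $L^1$ norms.
Distances in $\Lambda$ are measured by a function
$\rho:\Lambda\times\Lambda\to[0,\infty)$. We assume that there are constants
$C_1,\dots,C_4\ge1$ and $\gamma\in(0,1)$ such that the following statements
hold for all $\lambda,\lambda'\in\Lambda$, $n\ge0$ and $f\in BV$.

\begin{hypo}\label{h1}
$\|P_\lambda^nf\|\le C_1\|f\|$.
\end{hypo}
\begin{hypo}\label{h2}
$T_\lambda$ has a unique invariant probability density $h_\lambda\in BV$, and
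$|P_\lambda^nf|_1\le C_2\gamma^n\|f\|$ whenever $\int f\,dm=0$.
\end{hypo}
\begin{hypo}\label{h3}
$\|\psi_\lambda\|\le C_3$.
\end{hypo}
\begin{hypo}\label{h4}
$|\psi_\lambda-\psi_{\lambda'}|_1\le C_4\rho(\lambda,\lambda')$ and
$|(P_\lambda-P_{\lambda'})f|_1\le C_4\rho(\lambda,\lambda')\|f\|$.
\end{hypo}

In \cite{KHK} the index $\lambda$ is the map itself, and $\rho$ is Keller's
distance $d$. The second half of Hypothesis~\ref{h4} is then automatic (see
Lemma~\ref{lem:d}), and the remaining assumptions are Hypotheses 1--4 of that
paper.

Below, $C$ denotes constants that depend only on $C_1,\dots,C_4$ and
$\gamma$. We drop $\lambda$ when only one map is involved, and we write
$Mf:=\psi f$. The autocorrelations of $\psi$ are
\[
 c_n:=\int MP^nMh\,dm-J^2=\int\psi\,P^n(\psi h-Jh)\,dm .
\]
Hypothesis~\ref{h2} gives $P^n1\to h$ in $L^1$, so $\|h\|\le2C_1$ by
Hypothesis~\ref{h1}. Thus $1-h$ and $\psi h-Jh$ have integral zero and
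variation at most $C$, whence
\begin{equation}\label{eq:decay}
 |P^n1-h|_1\le C\gamma^n,\qquad |c_n|\le C\gamma^n .
\end{equation}
Expanding the square in \eqref{eq:def} now gives the usual
Taylor--Green--Kubo formula $D=\frac12c_0+\sum_{n\ge1}c_n$.

The following lemma is the only place in the proof where two maps are
compared. It makes no use of mixing.

\begin{lemma}\label{lem:word}
Let $W=A^{(k)}\cdots A^{(1)}$ be a word of length $k$ in the letters $P$ and
$M$, in which $M$ occurs at most twice. Then
\[
 |W_\lambda1-W_{\lambda'}1|_1\le Ck\,\rho(\lambda,\lambda').
\]
\end{lemma}

\begin{proof}
Exchange the letters one at a time:
\[
 W_\lambda1-W_{\lambda'}1=\sum_{i=1}^k
 A^{(k)}_\lambda\cdots A^{(i+1)}_\lambda
 \big(A^{(i)}_\lambda-A^{(i)}_{\lambda'}\big)
 A^{(i-1)}_{\lambda'}\cdots A^{(1)}_{\lambda'}1 .
\]
To the right of the bracket there are at most two factors $M$ and three
powers of $P$, so the function standing there has variation at most
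$2C_1^3C_3^2$. For either letter, the bracket maps $BV$ to $L^1$ with norm at
most $C_4\rho(\lambda,\lambda')$. The product to its left has norm at most
$C_3^2$ on $L^1$.
\end{proof}

The main theorem \cite[Proposition~1 and Corollary~1]{KHK} follows directly.

\begin{prop}\label{prop:main}
Under Hypotheses~\ref{h1}--\ref{h4}, for all $\lambda,\lambda'\in\Lambda$ and
with $\rho=\rho(\lambda,\lambda')$,
\[
 |J(\lambda)-J(\lambda')|\le C\ell_1(\rho),\qquad
 |D(\lambda)-D(\lambda')|\le C\ell_2(\rho).
\]
\end{prop}

\begin{proof}
Fix $N\ge1$. Replace $h$ by $P^N1$ and keep only $N$ terms of the series:
\begin{gather*}
 J_N:=\int MP^N1\,dm,\qquad c_{n,N}:=\int MP^nMP^N1\,dm-J_N^2,\\
 D_N:=\tfrac12c_{0,N}+\sum_{n=1}^{N-1}c_{n,N}.
\end{gather*}
The operators $M$ and $MP^nM$ are uniformly bounded on $L^1$, and
$|J|,|J_N|\le C_3$. By \eqref{eq:decay}, therefore, $|J_N-J|$ and each
$|c_{n,N}-c_n|$ are at most $C\gamma^N$, and $|D_N-D|\le CN\gamma^N$.

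The words that occur have at most $2N+1$ letters. By Lemma~\ref{lem:word},
passing from $\lambda$ to $\lambda'$ changes $J_N$ and each $c_{n,N}$ by at
most $CN\rho$, and hence changes $D_N$ by at most $CN^2\rho$. Altogether,
\[
 |J(\lambda)-J(\lambda')|\le C(N\rho+\gamma^N),\qquad
 |D(\lambda)-D(\lambda')|\le CN(N\rho+\gamma^N).
\]
If $\rho=0$, let $N\to\infty$. Otherwise take the least $N\ge1$ with
$\gamma^N\le\rho$, which satisfies $N\le1+|\log\rho|/|\log\gamma|$.
\end{proof}

\begin{remark}
One logarithm in $\ell_2$ counts the terms of $D_N$, and the other counts the
letters in each term. The bound
$|h_\lambda-h_{\lambda'}|_1\le C\ell_1(\rho)$ of \cite[Lemma~1]{KHK} was not
needed. It follows in the same way from the word $P^N$.
\end{remark}

\section{Checking the hypotheses}\label{sec:checking}

\subsection{The distance between two maps}

Keller's distance $d(T_1,T_2)$ is the infimum of those $\epsilon>0$ for which
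there are a measurable set $G\subseteq I$ with $m(I\setminus G)<\epsilon$ and
a diffeomorphism $\sigma:I\to I$ such that, for all $x\in G$,
\[
 T_1(x)=T_2(\sigma(x)),\qquad|\sigma(x)-x|<\epsilon,\qquad
 |1/\sigma'(x)-1|<\epsilon .
\]
The choice $G=\emptyset$ shows that $d\le1$. The next inequality is
\cite[Lemma~13]{K82}, up to the constant. We include a proof for
completeness.

\begin{lemma}\label{lem:d}
For $f\in BV$, the Perron--Frobenius operators of $T_1$ and $T_2$ satisfy
$|P_1f-P_2f|_1\le4\,d(T_1,T_2)\|f\|$.
\end{lemma}

\begin{proof}
The case $d=1$ is trivial, so take $\epsilon<1$, $G$ and $\sigma$ as above.
On $G$ we have $|1-\sigma'|\le\epsilon\sigma'$. Hence
$\int_G|1-\sigma'|\,dm\le\epsilon$ and $m(I\setminus\sigma G)\le2\epsilon$.
A change of variables gives
$P_2(1_{\sigma G}f)=P_1(1_G\,\sigma'\,f\circ\sigma)$, so
\[
\begin{split}
 |P_1f-P_2f|_1
 &\le|f-1_G\,\sigma'\,f\circ\sigma|_1+\int_{I\setminus\sigma G}|f|\,dm\\
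 &\le\int_G|f-f\circ\sigma|\,dm+(\epsilon+\epsilon+2\epsilon)|f|_\infty .
\end{split}
\]
The last integrand at $x$ is at most the variation of $f$ on
$[x-\epsilon,x+\epsilon]$. By Fubini's theorem the integral is at most
$2\epsilon\|f\|$.
\end{proof}

\subsection{General piecewise expanding maps}\label{sec:PE}

Call a map \emph{mixing} if it has exactly one invariant probability density
$h$ and the measure $hm$ is mixing. The next statement is
\cite[Lemma~2]{KHK}, where it is deduced from \cite{KL}. We use Dini's
theorem instead. Related elementary arguments for uniform contraction appear
in \cite{CR,Gal}.

\begin{lemma}\label{lem:LY}
Let $\Lambda\subset\rz^q$ be compact, let each $T_\lambda$ be mixing, and let
$d(T_\lambda,T_{\lambda'})\le L|\lambda-\lambda'|$. Suppose there are
constants $C_5,C_6$ and $\alpha\in(0,1)$ with
\begin{equation}\tag{LY}\label{eq:LY}
 \|P_\lambda^nf\|\le C_5\alpha^n\|f\|+C_6|f|_1
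 \qquad(\lambda\in\Lambda,\ n\ge0,\ f\in BV).
\end{equation}
Then Hypotheses~\ref{h1} and~\ref{h2} hold.
\end{lemma}

\begin{proof}
Hypothesis~\ref{h1} holds with $C_1=C_5+C_6/2$. In particular, orbits of $BV$
functions are relatively compact in $L^1$. Let
$B:=\{f:\|f\|\le1,\ \int f\,dm=0\}$, a compact subset of $L^1$.

We first recall why $|P^nf|_1\to0$ for a single map and $f\in B$. Every limit
point of the Ces\`aro averages of $P^n1$ is an invariant probability density
in $BV$. So these averages converge to $h$, and $h\in BV$. The set
$Z=\{h=0\}$ satisfies $T^{-1}Z\subseteq Z$ up to a null set. Hence
$\int_ZP^n1\,dm$ decreases, and its limit is $\int_Zh\,dm=0$. Since
$|P^nf|\le P^n1$, a limit point $u\in BV$ of $(P^nf)$ vanishes on $Z$. As
$\int u\,dm=0$, mixing gives $P^nu\to0$ weakly, and then in $L^1$ by
compactness. But $|P^nu|_1=\lim_k|P^kf|_1$ for every $n$, so this limit is
zero.

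The functions $\Phi_n(\lambda,f):=|P_\lambda^nf|_1$ therefore decrease to
zero on the compact space $\Lambda\times B$. They are continuous, because
Lemma~\ref{lem:d}, applied $n$ times, gives
\[
 |P_\lambda^nf-P_{\lambda'}^nf'|_1\le|f-f'|_1+4LC_1n|\lambda-\lambda'| .
\]
By Dini's theorem $\Phi_n\to0$ uniformly. So there is $p\ge1$ such that, on
all of $\Lambda\times B$,
\[
 \|P_\lambda^{2p}f\|\le C_5\alpha^pC_1+C_6\Phi_p(\lambda,f)\le\tfrac12 .
\]
Iterating gives Hypothesis~\ref{h2} with $\gamma=2^{-1/(2p)}$ and $C_2=C_1$.
\end{proof}

To obtain \eqref{eq:LY} we need one standard inequality. Let $U\subseteq I$
be an interval, and let $\var_U$ denote the variation on its interior. Then
\begin{equation}\label{eq:boundary}
 \|1_Ug\|\le2\var_U(g)+\frac2{m(U)}\Big|\int_Ug\,dm\Big| .
\end{equation}
Indeed, $\|1_Ug\|$ is $\var_U(g)$ plus the absolute values of the two
boundary limits of $g$. If $g$ has mean zero on $U$, then $0$ lies between
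two of its values, so the boundary terms add up to at most $\var_U(g)$. In
general, subtract the mean.

Now let $T$ be monotone and $C^2$ on each of finitely many intervals $U_j$
that partition $I$. Put $\kappa:=\inf|T'|$ and
$E:=\sup|(1/T')'|+(\kappa\min_jm(U_j))^{-1}$. The function $P(1_{U_j}f)$ is a
reparametrization of $1_{U_j}f/|T'|$. So \eqref{eq:boundary} and the product
rule give the estimate of Lasota and Yorke \cite{LY},
\[
 \|Pf\|\le\sum_j\|1_{U_j}f/T'\|\le\frac2\kappa\|f\|+2E|f|_1 .
\]
By iteration, a family of such maps satisfies \eqref{eq:LY} as soon as
$\inf_\lambda\kappa_\lambda>2$ and $\sup_\lambda E_\lambda<\infty$. This is
the criterion used in \cite{KHK}.

\subsection{Piecewise linear modulo 1 maps}\label{sec:linear}

Let $I=[-\frac12,\frac12]$ and $\Lambda=[a_0,a_1]\times[-\frac12,\frac12]$
with $2<a_0<a_1$. For $\lambda=(a,b)$, let $T_\lambda(x)$ be $ax+b$ reduced
modulo $1$ to $[-\frac12,\frac12)$. These maps can have arbitrarily short
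branches, so $E_\lambda$ is unbounded. Summing the branches before applying
\eqref{eq:boundary} avoids this difficulty and proves \cite[Lemma~3]{KHK}.

\begin{lemma}\label{lem:linear}
For $f\in BV$ we have
$\|P_\lambda f\|\le\frac2a\|f\|+2\left|\int f\,dm\right|$.
\end{lemma}

\begin{proof}
With $f$ extended by zero,
$P_\lambda f(y)=\frac1a\sum_{k\in\zz}f\big(\frac{y+k-b}a\big)$ for $y\in I$.
The intervals $(I+k-b)/a$ do not overlap, so
$\var_I(P_\lambda f)\le\|f\|/a$. Now use \eqref{eq:boundary} with $U=I$.
\end{proof}

Iteration gives Hypothesis~\ref{h1} with $C_1=1+a_0/(a_0-2)$. It also gives
$\|P_\lambda^nf\|\le(2/a_0)^n\|f\|$ when $\int f\,dm=0$. Hence $P_\lambda^n1$
converges in $BV$ to an invariant probability density $h_\lambda$. Since $BV$
is dense in $L^1$, the iterates of every probability density converge to
$h_\lambda$, which is therefore unique. This is Hypothesis~\ref{h2}.

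Finally we show that
\begin{equation}\label{eq:dlin}
 d(T_\lambda,T_{\lambda'})\le2\delta,\qquad\delta:=|a-a'|+|b-b'| .
\end{equation}
We may assume $0<\delta<\frac12$. On $G=[-\frac12+\delta,\frac12-\delta]$ put
$\sigma(x)=(ax+b-b')/a'$. Both $|\sigma(x)-x|$ and $|1/\sigma'-1|$ are at most
$\delta/2$ there. So $G$ and $\sigma G$ lie in the interior of $I$, and
$\sigma$ extends to a diffeomorphism of $I$. As
$T_\lambda=T_{\lambda'}\circ\sigma$ on $G$ and $m(I\setminus G)=2\delta$,
inequality \eqref{eq:dlin} follows.

\section{Transport coefficients}\label{sec:transport}

The step of the lifted piecewise linear map is $\psi_\lambda(x)=(a-1)x+b$. It
satisfies $\|\psi_\lambda\|\le2a_1$ and
$|\psi_\lambda-\psi_{\lambda'}|_1\le|a-a'|+|b-b'|$. We can now state the
theorem for both classes of maps. Case (b) is \cite[Proposition~2]{KHK}.

\begin{prop}\label{prop:param}
Consider either
\begin{enumerate}[(a)]
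\item a family as in Lemma~\ref{lem:LY}, with observables such that
$\lambda\mapsto\psi_\lambda$ is bounded in $BV$ and Lipschitz in $L^1$, or
\item the family of Subsection~\ref{sec:linear}, with
$\psi_\lambda(x)=(a-1)x+b$.
\end{enumerate}
Then there is a constant $K$ such that, for all $\lambda,\lambda'\in\Lambda$,
\[
 |J(\lambda)-J(\lambda')|\le K\ell_1(|\lambda-\lambda'|),\qquad
 |D(\lambda)-D(\lambda')|\le K\ell_2(|\lambda-\lambda'|).
\]
\end{prop}

\begin{proof}
Hypotheses~\ref{h1} and~\ref{h2} were checked in Section~\ref{sec:checking},
and Hypothesis~\ref{h3} holds in both cases. Hypothesis~\ref{h4} holds with
$\rho=|\lambda-\lambda'|$ by Lemma~\ref{lem:d}, together with \eqref{eq:dlin}
in case (b). Apply Proposition~\ref{prop:main}.
\end{proof}

As in \cite{KHK}, this answers the question about dimensions.

\begin{coro}
In case (b), the graph of $D$ has box and Hausdorff dimension $2$. If $a$ or
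$b$ is held fixed, the resulting graph has box and Hausdorff dimension $1$.
\end{coro}

\begin{proof}
Let $q\in\{1,2\}$ be the number of free parameters. Projection onto the
parameter set shows that both dimensions are at least $q$. On a parameter
cube of side $1/n$, the oscillation of $D$ is $O(n^{-1}\log^2n)$. So
$O(n^q\log^2n)$ cubes of side $1/n$ cover the graph.
\end{proof}

\section{Conclusions and outlook}

\begin{enumerate}[(1)]
\item The modulus $\ell_2$ reflects a finite-time fact: $D$ lies within
$CN\gamma^N$ of a function with Lipschitz constant $CN^2$. The first bound
concerns one map at a time, and the second needs no mixing.
\item For piecewise expanding maps, the uniform mixing rate comes from
compactness and Dini's theorem. For the piecewise linear family it comes from
a single application of \eqref{eq:boundary}.
\item We have not revisited the finer asymptotics at integer slopes or the
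numerical study in \cite{KHK}. Lemma~\ref{lem:word} discards all cancellation
between its summands, so any improvement for special families would have to
come from a closer look at those terms.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BGNN} W.~Bahsoun, S.~Galatolo, I.~Nisoli and X.~Niu, Rigorous
approximation of diffusion coefficients for expanding maps,
\emph{J. Stat. Phys.} 163 (2016), 1486--1503.

\bibitem{BMR} W.~Bahsoun, I.~Melbourne and M.~Ruziboev, Variance continuity
for Lorenz flows, arXiv:1812.08998.

\bibitem{Baladi} V.~Baladi, On the susceptibility function of piecewise
expanding interval maps, \emph{Comm. Math. Phys.} 275 (2007), 839--859.

\bibitem{CR} J.-P.~Conze and A.~Raugi, Limit theorems for sequential
expanding dynamical systems on $[0,1]$, \emph{Contemp. Math.} 430 (2007),
89--121.

\bibitem{CF} H.~Crimmins and G.~Froyland, Stability and approximation of
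statistical limit laws for multidimensional piecewise expanding maps,
arXiv:1808.09524.

\bibitem{Gal} S.~Galatolo, Statistical properties of dynamics. Introduction
to the functional analytic approach, arXiv:1510.02615.

\bibitem{GK} J.~Groeneveld and R.~Klages, Negative and nonlinear response in
an exactly solved dynamical model of particle transport,
\emph{J. Stat. Phys.} 109 (2002), 821--861.

\bibitem{K82} G.~Keller, Stochastic stability in some chaotic dynamical
systems, \emph{Monatsh. Math.} 94 (1982), 313--333.

\bibitem{K99} G.~Keller, Interval maps with strictly contracting
Perron--Frobenius operators, \emph{Int. J. Bifur. Chaos} 9 (1999),
1777--1783.

\bibitem{KHK} G.~Keller, P.~J.~Howard and R.~Klages, Continuity properties of
transport coefficients in simple maps, \emph{Nonlinearity} 21 (2008),
1719--1743; arXiv:0801.2413.

\bibitem{KL} G.~Keller and C.~Liverani, Stability of the spectrum for
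transfer operators, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 28
(1999), 141--152.

\bibitem{KD} R.~Klages and J.~R.~Dorfman, Simple maps with fractal diffusion
coefficients, \emph{Phys. Rev. Lett.} 74 (1995), 387--390.

\bibitem{KK} R.~Klages and T.~Klau{\ss}, Fractal fractal dimensions of
deterministic transport coefficients, \emph{J. Phys. A} 36 (2003),
5747--5764.

\bibitem{Koza} Z.~Koza, Fractal dimension of transport coefficients in a
deterministic dynamical system, \emph{J. Phys. A} 37 (2004), 10859--10877.

\bibitem{LY} A.~Lasota and J.~A.~Yorke, On the existence of invariant
measures for piecewise monotonic transformations,
\emph{Trans. Amer. Math. Soc.} 186 (1973), 481--488.

\bibitem{LNG} J.~L\'irio, I.~Nisoli and S.~Galatolo, High-accuracy certified
computation of diffusion coefficients for deterministic and random dynamical
systems, arXiv:2612.09220.

\end{thebibliography}

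\end{document}
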